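\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\indent\sc Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\title{\uppercase{Pencils of curves of arbitrary genus on rational surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the plane models of least degree of genus $g$ fibrations on rational surfaces.
Every partition of $2g$ into at most four parts is shown to give a hyperelliptic pencil of an explicit type, and these types exhaust the hyperelliptic pencils of least degree greater than $2g^2+2g+5$.
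For $g=2$ the five partitions give the known list.
It follows that the maximum of the least degree of a hyperelliptic pencil is $3g^2+1$ for even $g$ and $3g^2+3$ for odd $g$.
For arbitrary pencils of genus $g\geq5$ we obtain the sharp bound $6g^2-18g+18$, apart from one numerical type of degree $6g^2-12g+9$ whose existence remains open.
\end{abstract}

\section{Introduction}
Pencils of plane curves of genus one can have arbitrarily large degree even after Cremona reduction, as Halphen pencils show.
In genus two the degree can always be reduced to at most thirteen.
This paper asks what replaces thirteen, and which pencils replace the list in genus two, when the genus is arbitrary.

We work over $\mathbb{C}$.
A {\it fibred rational surface of genus} $g\geq2$ is a relatively minimal fibration $f:X\to\PP^1$ on a smooth projective rational surface, with general fibre $F$ of genus $g$.
It is {\it hyperelliptic} if $F$ is.
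A birational map $X\dashrightarrow\PP^2$ carries the fibres to a pencil, called a {\it plane model} of $f$.
Its {\it type} $(d;m_1,\ldots,m_r)$ consists of the degree and the unordered multiplicities at all base points, infinitely near ones included.
Exponents in a type denote repetition.
Let $\delta(f)$ be the least degree of a plane model.

A type $T$ is {\it standard} if $d$ is at least the sum of the three largest multiplicities.
We say that $f$ is {\it of type} $T$ if $T$ is standard and is the type of a model given by a birational {\it morphism} $X\to\PP^2$.
Such a type is canonical: $\delta(f)=d$, and every plane model of degree $d$ has type $T$ (Lemma~\ref{Jung}).

Kitagawa \cite[Theorem~1.1]{K} proved that a fibred rational surface of genus two with Picard number $\rho(X)\neq14$ is of one of four types, which he named (A), (B1), (B2) and (C).
The Cremona classification in genus two goes back to De Franchis \cite{DF} and was established by Calabri and Ciliberto \cite{CC}.
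They also describe the general shape of models of least degree in any genus.
That description does not say which numerical types occur.
This is the main difficulty: the type of a pencil of genus $g$ has virtual dimension $1-g$, so its base points must be in special position.

Let $\mu=(\mu_1\geq\mu_2\geq\cdots)$ be a partition of $2g$ into at most four parts, and put $Q=\sum\mu_i^2$.
As $Q$ is even, exactly one of the three conditions below holds for some integer $q$, and we define
\begin{equation}\label{Tmu}
T(\mu)=
\begin{cases}
(3q+1;\ q+1,\ q^8,\ \mu)&\text{if } Q=4q,\ \ q\equiv\mu_1 \bmod 2,\\
(3q;\ q^7,\ (q-1)^2,\ \mu)&\text{if } Q=4q-2,\\
(3q;\ q^8,\ q-2,\ \mu)&\text{if } Q=4q-4,\ \ q\equiv\mu_1\bmod 2.
\end{cases}
\end{equation}

\begin{theorem}[cf.\ {\upshape Theorems~\ref{HypClass} and \ref{Exist}}]\label{MainHyp}
Let $g\geq2$.
\begin{itemize}
\item[$(1)$] For every partition $\mu$ of $2g$ into at most four parts, there is a hyperelliptic fibred rational surface of genus $g$ and of type $T(\mu)$.
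\item[$(2)$] Every hyperelliptic $f$ of genus $g$ with $\delta(f)>2g^2+2g+5$ is of type $T(\mu)$ for such a partition.
\item[$(3)$] Every hyperelliptic $f$ of genus $g$ satisfies
\[
\delta(f)\leq
\begin{cases}3g^2+1&\text{if $g$ is even,}\\ 3g^2+3&\text{if $g$ is odd,}\end{cases}
\]
with equality if and only if $f$ is of type $T(2g)$.
The bound is attained for every $g$.
\end{itemize}
\end{theorem}

For $g=2$ the five partitions give the four types of \cite{K} and the quartic pencil with $\rho(X)=14$:
\[
\begin{array}{c|c|c}
\mu&T(\mu)&\text{name in \cite{K}}\\ \hline
(1,1,1,1)&(4;2,1^{12})&\\
(2,1,1)&(6;2^8,1^4)&(\mathrm{A})\\
(2,2)&(7;3,2^{10})&(\mathrm{B}1)\\
(3,1)&(9;3^8,2^2,1)&(\mathrm{B}2)\\
(4)&(13;5,4^9)&(\mathrm{C})
\end{array}
\]
The type $(15;5^8,4,3)$, excluded by a separate argument in \cite{K}, is what the third line of \eqref{Tmu} would give for $\mu=(4)$ without the parity condition.
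Since $T(2g)$ has ten base points, the inequality $(K_X+F)^2\leq4g-5$ of \cite[Proposition~2.2]{K} is sharp in every genus.

To treat arbitrary fibrations, let $s(f)$ be the largest self-intersection number of a smooth image of $F$ under a birational morphism from $X$ to a smooth surface.
Thus $s(f)=0$ means that $f$ has no $(-1)$-section.
For $0\leq k\leq2g-3$ put
\[
U(g,k)=(3q;\ q^8,\ q-1,\ k+1,\ 1^{2g-2-k}),\qquad q=g+\frac{k(k+1)}2.
\]

\begin{theorem}[cf.\ {\upshape \S\ref{SecBounds} and Theorem~\ref{Exist}}]\label{MainAll}
Let $f$ be a fibred rational surface of genus $g\geq2$.
\begin{itemize}
\item[$(1)$] If $s(f)=0$, then $\delta(f)\leq3g^2+3$. This is attained for every odd $g$.
\item[$(2)$] If $s(f)\geq1$ and $k=\max\{2g-2-s(f),0\}$, then
\[
\delta(f)\leq3g+\tfrac32k(k+1).
\]
For $k\geq1$, equality holds if and only if $f$ is of type $U(g,k)$.
The bound is attained for every $g$ and every $0\leq k\leq2g-4$.
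\item[$(3)$] If $g\geq5$, then either $\delta(f)\leq6g^2-18g+18$, or $f$ is of type $U(g,2g-3)$ and $\delta(f)=6g^2-12g+9$.
The value $6g^2-18g+18$ is attained.
\end{itemize}
In particular, the maximum of $\delta(f)$ is $30$ in genus three and $6g^2+O(g)$ in genus $g$.
\end{theorem}

Two extremal questions are left open.
We do not know whether $U(g,2g-3)$, which is (B2) for $g=2$, occurs for $g\geq3$.
Nor do we know whether a non-hyperelliptic $f$ of even genus with $s(f)=0$ can have $\delta(f)>3g^2+1$.

The reduction in \S\ref{SecPre} is a form of Iitaka's theory of \#-minimal models \cite{I}, which is also used in \cite{CC} and \cite{K}.
Numerical estimates of quadratic order for such models occur in the work of Iitaka and Matsuda (see \cite{I}, \cite{M}), and Proposition~\ref{Num} is an estimate of that kind.
What is new here is the classification of hyperelliptic pencils of large degree and the realization of the extremal types.

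Our construction is modelled on that of Treibich and Verdier \cite{TV}.
They obtain hyperelliptic curves on an elliptic ruled surface, with degree governed by a sum of four squares, from rational curves on its quotient by an involution.
The double cover we use is analogous to the folding transformations of \cite{TOS}.
The systems in Lemma~\ref{DuVal} are those of Du Val curves \cite{ABFS}.
Pulling back a sequence of linear systems by a fixed double cover to obtain superabundant ones is a device of Koll\'ar; see \cite{LL} for an account and an extension.

The proofs run as follows.
A fibration with $\delta(f)>6g-6$ has a standard model.
Its degree is controlled by the intersection number $t$ of $F$ with a cubic through the nine points of highest multiplicity, and large degree forces $t\leq2$.
The hyperelliptic involution then preserves the cubic.
The holomorphic Lefschetz formula shows that it fixes the $2$-form with poles on the cubic and has four isolated fixed points.
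The remaining base points are among these four, which gives the partition.
Conversely, we construct a surface with such an involution and pull back pencils from the quotient.

\section{Preliminaries}\label{SecPre}
Let $S\to\PP^2$ be a composite of $r\geq3$ blow-ups with centres $p_1,\ldots,p_r$.
We write $\ell$ and $e_i$ for the total transforms of a line and of the exceptional curves, and put $C_j=3\ell-e_1-\cdots-e_j$.
Pull-backs of classes are denoted by the same letters.

If $L=d\ell-\sum m_ie_i$ is nef, then $m_i\geq m_j$ whenever $p_j$ is infinitely near to $p_i$.
So the blow-ups can be ordered with $m_1\geq\cdots\geq m_r\geq0$.
We call $L$ standard if moreover $d\geq m_1+m_2+m_3$.
With $m_{r+1}=0$, all coefficients in
\begin{equation}\label{Decomp}
\begin{split}
L={}&(d-m_1-m_2-m_3)\ell+(m_1-m_2)(\ell-e_1)\\
&+(m_2-m_3)(2\ell-e_1-e_2)+\sum_{j=3}^r(m_j-m_{j+1})C_j
\end{split}
\end{equation}
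are then non-negative.
On the Hirzebruch surface $\Sigma_n$, let $\Delta$ be a section with $\Delta^2=-n$ and $\Gamma$ a fibre.

\begin{lemma}\label{Model}
Let $L$ be a nef divisor on a smooth rational surface $S$ with $\rho(S)\geq4$.
Then one of the following holds.
\begin{itemize}
\item[$(\mathrm a)$] $L$ is standard for some birational morphism $S\to\PP^2$.
\item[$(\mathrm b)$] There is a birational morphism $S\to\Sigma_n$, $n\geq2$, with total exceptional curves $E_i$, such that $L\sim\sigma\Delta+b\Gamma-\sum\nu_iE_i$, $\nu_1\geq\nu_2\geq\cdots\geq0$, and
\[
2\nu_1\leq\sigma,\qquad \nu_1\leq b-(n+2)\sigma/2.
\]
Moreover, $S$ contains a smooth rational curve of self-intersection at most $-3$.
\end{itemize}
\end{lemma}
\begin{proof}
Choose a ruling of $S$ whose fibre $\Gamma$ minimizes $\sigma=L.\Gamma$.
As $K_S.\Gamma=-2$, the multiplicities of the $(-1)$-curves in a reducible fibre add up to at least two.
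Hence one of them has $L$-degree at most $\sigma/2$.
Contract it and repeat with the image of $L$, which is nef.
We reach some $\Sigma_n$, with $L\sim\sigma\Delta+b\Gamma-\sum\nu_iE_i$, $\sigma/2\geq\nu_1\geq\nu_2\geq\cdots$ and $b\geq n\sigma$.
Let $p\in\Sigma_n$ be the centre of $E_1$.

If $n=0$, then $b\geq\sigma$ by the choice of the ruling.
Blow up $p$ and contract the two rulings through it.
This gives $(\sigma+b-\nu_1;\,b-\nu_1,\sigma-\nu_1,\nu_2,\ldots)$, which is standard.

If $n=1$, contracting $\Delta$ gives $(b;\,b-\sigma,\nu_1,\nu_2,\ldots)$.
We have $b-\sigma\geq\nu_1$, by nefness if $p\in\Delta$, and by comparison with the ruling $|\Delta+\Gamma-E_1|$ otherwise.
So this is standard.

If $n=2$ and $p\notin\Delta$, blow up $p$, then contract the fibre through it and the image of $\Delta$.
This gives $(b-\nu_1;\,b-\sigma-\nu_1,\sigma-\nu_1,\nu_2,\ldots)$, which is standard.

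In the remaining cases the strict transform of $\Delta$ has self-intersection at most $-3$.
If $n=2$ and $p\in\Delta$, then $b-2\sigma\geq\nu_1$ by nefness.
If $n\geq3$, then $b-(n+2)\sigma/2\geq(n-2)\sigma/2\geq\nu_1$.
\end{proof}

The minimality of the degree in the next lemma is Jung's theorem; see \cite[\S2]{CC}.

\begin{lemma}\label{Jung}
Let $f:X\to\PP^1$ be a fibration whose fibre $F\sim d\ell-\sum_{i=1}^r m_ie_i$ is standard for a birational morphism $X\to\PP^2$, with $m_r\geq1$.
Then $f$ is relatively minimal, $\delta(f)=d$, and every plane model of degree $d$ has type $(d;m_1,\ldots,m_r)$.
\end{lemma}
\begin{proof}
Let $D$ be a $(-1)$-curve.
If $D$ is contracted in $\PP^2$, it is one of the $e_i$ and $F.D\geq1$.
Otherwise $D.C_j=1+\sum_{i>j}D.e_i\geq1$.
The classes $\ell$, $\ell-e_1$ and $2\ell-e_1-e_2$ are nef, so \eqref{Decomp} again gives $F.D\geq1$.
Hence $f$ is relatively minimal.

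Given a second plane model, blow up $X$ until it too is given by a morphism.
This only appends zeros to the $m_i$.
By Nagata's theorem (\cite{N}, see also \cite{Ha}), the two bases of the Picard group differ by an element of the Coxeter group generated by the reflections $x\mapsto x+(x.\alpha_i)\alpha_i$, where $\alpha_0=\ell-e_1-e_2-e_3$ and $\alpha_i=e_i-e_{i+1}$ for $i\geq1$.
So the second type is the coordinate vector of $wF$ for some $w$ in this group.

Apply the letters of a reduced word for $w$ to $F$ one at a time.
If the reflection in $\alpha_i$ follows the subword $w'$, then $w'^{-1}\alpha_i$ is a non-negative combination of the $\alpha_j$ \cite[\S5.4]{Hu}.
Since $F.\alpha_j\geq0$ for all $j$, we get $w'F.\alpha_i\geq0$.
Thus a reflection in $\alpha_0$ either fixes the vector or raises its degree.
The other reflections permute the multiplicities.
\end{proof}

Let $f$ be a fibred rational surface of genus $g\geq2$, and fix an integer $s$ with $0\leq s\leq\min\{s(f),2g-2\}$.
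As $F$ meets every $(-1)$-curve, each blow-down in a morphism computing $s(f)$ raises the self-intersection of the image of $F$ by one.
After $s$ of them we have a surface $S$ and a smooth curve $G$ with
\begin{equation}\label{SG}
G^2=s,\qquad K_S.G=k:=2g-2-s\geq0.
\end{equation}
The choice $s=0$, that is $(S,G)=(X,F)$, is always allowed.

The curve $G$ is nef.
It meets every $(-1)$-curve of $S$, because one disjoint from $G$ would lift to a $(-1)$-curve in a fibre.
Also $K_S^2<0$.
Otherwise $-K_S$ is effective by Riemann--Roch, so $k=0$ and $G^2>0$, against the Hodge index theorem.
Thus $\rho(S)\geq11$, and Lemma~\ref{Model} applies to $(S,G)$ with all multiplicities positive.
In case (a), $f$ is of type $(d;m_1,\ldots,m_r,1^s)$ with $r\geq10$.
In case (b) the degree is small.

\begin{lemma}\label{Small}
If $(S,G)$ is in case $(\mathrm b)$, then $\delta(f)\leq6g-6$ and $\delta(f)\leq\max\{3g,\ 3g-3+3k/2\}$.
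\end{lemma}
\begin{proof}
A suitable net in $|\Delta+n\Gamma|$ maps $\Sigma_n$ birationally to $\PP^2$, so $\delta(f)\leq b$.
Put $\nu=\nu_1$, $x=b-(n+2)\sigma/2\geq\nu$ and $y=\sigma-2\nu\geq0$.
From $b\geq n\sigma$ we get
\[
b\leq2(\sigma+x)=4\nu+2y+2x\leq6(x+2y).
\]
Include among the $\nu_i$ the $s$ simple points blown up by $X\to S$.
Then $\sum\nu_i^2=2\sigma(\sigma+x)$ and $\sum\nu_i=4\sigma+2x+2g-2$.
Hence
\begin{align*}
s(\nu-1)\leq\sum\nu_i(\nu-\nu_i)&=2\nu(g-1)-2\sigma y-2x(\sigma-\nu)\\
&\leq2\nu(g-1-2y-x),
\end{align*}
and so $b\leq6g-6-3s(\nu-1)/\nu$.
For $\nu\geq2$ this is at most $6g-6-3s/2=3g-3+3k/2$.
For $\nu=1$ the two sums are equal, so $g=(\sigma-1)(\sigma+x-1)$ and $b\leq2(\sigma+x)\leq2g+2\leq3g$.
\end{proof}

\section{Canonical pencils of large degree}
Suppose that $(S,G)$ is as in \eqref{SG} and that $G\sim d\ell-\sum_{i=1}^rm_ie_i$ is standard, so that $\delta(f)=d$.
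Let $Y$ be the blow-up of $\PP^2$ at $p_1,\ldots,p_9$, and put
\begin{gather*}
C=C_9=-K_Y,\qquad L=d\ell-\sum_{i\leq9}m_ie_i,\qquad M=L-m_9C,\\
t=L.C=M.C,\qquad Q=\sum_{i\geq10}m_i^2.
\end{gather*}
Then \eqref{SG} reads
\begin{equation}\label{Basic}
\sum_{i\geq10}m_i=t+k,\qquad L^2=2m_9t+M^2=s+Q.
\end{equation}
By \eqref{Decomp}, $M$ is a non-negative integral combination of
\begin{equation}\label{Gens}
\ell,\quad\ell-e_1,\quad2\ell-e_1-e_2,\quad C_j\ \ (3\leq j\leq8).
\end{equation}
These classes have intersection numbers $3$, $2$, $4$, $9-j$ with $C$, and all their mutual products are non-negative.
So $M^2\geq0$, and $t\geq1$ because $L^2>0$.
Moreover
\begin{equation}\label{Smallt}
M=C_8\ \text{ if } t=1,\qquad M\in\{\ell-e_1,\ C_7,\ 2C_8\}\ \text{ if } t=2.
\end{equation}

\subsection{Proof of the bounds in Theorem~\ref{MainAll}}\label{SecBounds}
Since $Q\leq m_9(t+k)$, \eqref{Basic} gives
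\begin{equation}\label{tBound}
m_9(t-k)+M^2\leq s.
\end{equation}

\begin{lemma}\label{Key}
We have
\begin{equation}\label{dBound}
d\leq\frac{3t}2+\frac{3(s+Q)}{2t}\leq\phi(t):=3k+3t+\frac{3(s+k^2)}{2t}.
\end{equation}
The first inequality is an equality if and only if $M=tC_8$, and the second if and only if $r=10$.
\end{lemma}
\begin{proof}
Let $\xi=(d/3-m_i)_{1\leq i\leq9}\in\mathbb{R}^9$.
Its coordinates add up to $t$, so $L^2=2dt/3-|\xi|^2$.
The vector $\xi$ depends linearly on $L$ and vanishes for $C$.
For the classes \eqref{Gens}, $|\xi|^2$ equals $1$, $4/3$, $10/3$, $9-j$, while $t^2$ equals $9$, $4$, $16$, $(9-j)^2$.
The triangle inequality gives $|\xi|\leq t$, with equality exactly when $M=tC_8$.
This is the first inequality.
The second is $Q\leq(t+k)^2$.
\end{proof}

\begin{proposition}\label{Num}
We have $d\leq3g+3k(k+1)/2$.
If equality holds and $k\geq1$, then $t=1$ and $r=10$.
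\end{proposition}
\begin{proof}
The bound equals $\phi(1)$, and
\[
\phi(1)-\phi(t)=3(t-1)\Bigl(\frac{s+k^2}{2t}-1\Bigr).
\]
Assume first that $2t\leq s+k^2$.
Then $d\leq\phi(t)\leq\phi(1)$.
In case of equality, $M=tC_8$, $r=10$, and either $t=1$ or $2t=s+k^2$.
In the latter case \eqref{Basic} gives $m_9=k+1$ and $m_{10}=k+t$, so again $t=1$.

Assume next that $2t>s+k^2$.
As $s+k^2$ is even, we have $2(t-k)\geq s+(k-1)^2+1>s$.
So \eqref{tBound} forces $m_9=1$.
Then $Q=t+k$ and $M^2=2g-2-t$, whence $t\leq2g-2$.
The first inequality of \eqref{dBound} becomes
\[
d\leq\frac{3(t+1)}2+\frac{3(g-1)}t.
\]
The right side is convex in $t$, and equals $3g$ at $t=1$ and at $t=2g-2$.
Thus $d\leq3g$.
\end{proof}

Lemma~\ref{Small} and Proposition~\ref{Num}, applied with $s=\min\{s(f),2g-2\}$, give the inequality in Theorem~\ref{MainAll}~(2).
They also give the case of equality, since $t=1$ and $r=10$ determine the type $U(g,k)$ by \eqref{Basic} and \eqref{Smallt}.

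For the rest of this section we take $s=0$, so that $(S,G)=(X,F)$ and $k=2g-2$.
Put $\cE=\sum_{i\geq10}e_i$, so that $K_X\sim\cE-C$.
By Riemann--Roch we can fix a member $C_Y$ of $|-K_Y|$, and we also write $C$ for its pull-back to $X$.
For $i\geq10$ and $j\geq1$ we note:
\begin{equation}\label{Through}
\text{if a member of $|-jK_Y|$ contains the image of $e_i$, then $m_i\leq jt$.}
\end{equation}
Indeed, $jC-e_i$ is then effective, and $F$ is nef.

\begin{lemma}\label{Cases}
\begin{itemize}
\item[$(1)$] If $t=1$, then $m_r=1$ and $d=3(Q+1)/2$.
Either $f$ is of type $U(g,2g-3)$ and $d=6g^2-12g+9$, or $d\leq6g^2-18g+18$.
\item[$(2)$] If $t=2$, then $d\leq3g^2+3$, with equality only if $M=2C_8$ and $r=10$.
\item[$(3)$] If $t\geq3$, then $g\geq3$ and $d\leq2g^2+2g+5$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The divisor $C$ cuts a single point $z$ on $F$, and $\cE|_F\in|K_F+z|$.
This system has $z$ as a base point, so $\cE$ meets $C$.
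By \eqref{Through} some $m_i$ equals one, and hence $m_r=1$.
As $M=C_8$, Lemma~\ref{Key} gives $d=3(Q+1)/2$.
Now $\sum_{i\geq10}m_i=2g-1$, so $r\geq11$.
If $r=11$, we obtain $U(g,2g-3)$.
If $r\geq12$, then $Q\leq(2g-3)^2+2$, which gives the bound.

(2) This is Lemma~\ref{Key}, since $\phi(2)=3g^2+3$.

(3) By \eqref{tBound} we have $t\leq k$, and $M^2=0$ if $t=k$.
In particular $g\geq3$.
We have $\phi(t)\leq\phi(3)=2g^2+2g+5$ for $3\leq t\leq\max\{3,k^2/6\}$.
This covers all cases except $g=3$, $t=4$.
There $M^2=0$, so $M\neq4C_8$ and $d<\phi(4)=30$, as required.
\end{proof}

If $s(f)=0$, then $m_r\neq1$ and hence $t\geq2$.
Note that $2g^2+2g+5\leq3g^2+3$ for $g\geq3$, and $3g^2+3\leq6g^2-18g+18$ for $g\geq5$.
So Lemmas~\ref{Small} and \ref{Cases} prove the bounds in Theorem~\ref{MainAll}~(1) and (3).
\hfill$\square$

\subsection{Hyperelliptic pencils}
We begin with the source of the parity conditions in \eqref{Tmu}.
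The lemma will also be used in \S\ref{SecEx}, so we do not assume $m_9\geq\mu_1$ in it.

\begin{lemma}\label{Parity}
Let $Y$ be a blow-up of $\PP^2$ at nine points, $\iota$ an involution of $Y$, and $R$ the sum of the curves fixed pointwise by $\iota$.
Let $X\to Y$ be the blow-up of distinct isolated fixed points $p_{10},\ldots,p_r$.
Let $F\sim L-\sum\mu_ie_{9+i}$ be a general fibre of a fibration on $X$ each of whose fibres is preserved by $\iota$.
Here $\mu$ is a partition of $2g$ into at most four parts, and $L=d\ell-\sum_{i\leq9}m_ie_i$ is standard with $L.C=2$.

Assume that $K_Y.R=0$.
Assume also that some $\iota$-invariant $C_Y\in|-K_Y|$ misses $p_{10}$ and contains with multiplicity one a component $R_0$ of $R$ with $L.R_0>0$.
Then $(d;m_1,\ldots,m_9,\mu)=T(\mu)$.
\end{lemma}
\begin{proof}
As in \eqref{Smallt}, the class $M=L-m_9C$ is $\ell-e_1$, $C_7$ or $2C_8$.
From $F^2=0$ we get $\sum\mu_i^2=4m_9+M^2$.
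These are the three lines of \eqref{Tmu}, with $q=m_9$, $m_9+1$, $m_9+2$ respectively.
It remains to show that $m_9\equiv\mu_1\bmod2$ in the first and third cases.

The class $M$ is $\iota$-invariant.
We claim that it contains an invariant divisor $M_0$ whose pull-back to $X$ has even multiplicity along $R_0$ and along $e_{10}$.
If $M=\ell-e_1$, then $M.R=L.R>0$, because $C.R=0$ and $L$ is nef.
So $\iota$ acts trivially on the base of the ruling $|M|$, and we take a general fibre.
If $M=2C_8=2C+2e_9$, the class of $e_9$ is invariant and has a unique effective member.
We take $M_0=2C_Y+2e_9$.

The invariant divisor $F-m_9C_Y-M_0+\sum\mu_ie_{9+i}$ on $X$ is the divisor of a rational function $\psi$, and $\iota^*\psi=\pm\psi$.
Near a pointwise fixed curve, $\iota$ has the form $(x,y)\mapsto(-x,y)$.
So the sign determines the parity of the order of $\psi$ along every such curve.
Both $R_0$ and $e_{10}$ are fixed pointwise, and the orders along them are congruent to $m_9$ and $\mu_1$ modulo two.
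\end{proof}

\begin{theorem}\label{HypClass}
Let $f$ be a hyperelliptic fibred rational surface of genus $g\geq3$ with $\delta(f)>2g^2+2g+5$.
Then $f$ is of type $T(\mu)$ for a partition $\mu$ of $2g$ into at most four parts.
\end{theorem}
\begin{proof}
By Lemma~\ref{Small}, $(X,F)$ is in case (a), and $t\leq2$ by Lemma~\ref{Cases}.
If $g=3$, then $d\geq30$, and Lemma~\ref{Cases} leaves only $(30;10^8,8,6)=T(6)$.
Let $g\geq4$.
Since $Q\leq2g\,m_{10}$, \eqref{dBound} gives $2g^2+2g+5<3+3g\,m_{10}/t$.
Hence
\[
m_{10}>2t(g+1)/3>3t.
\]
By \eqref{Through}, it follows that $p_{10}\notin C_Y$ and
\begin{equation}\label{Rigid}
h^0(Y,-K_Y)=h^0(Y,-2K_Y)=1.
\end{equation}

{\it The involution descends to $Y$.}
The hyperelliptic involution $\iota$ is biregular on $X$, as $f$ is relatively minimal.
The class $A=K_X+F$ is invariant, and $A.C=A.\iota^*C=t$.
By \eqref{Basic} we have $r-10\leq2g-m_{10}$, so
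\[
A^2=4g+5-r\geq2g-5+m_{10}>3+3t>2t^2.
\]
The Hodge index theorem gives $2\,C.\iota^*C=(C+\iota^*C)^2\leq4t^2/A^2<2$.
Thus $C.\iota^*C\leq0$, that is, $(C-\iota^*C)^2\geq0$.
Since $C-\iota^*C$ is orthogonal to $A$, we conclude that $\iota^*C\sim C$.
Then $\iota$ preserves $\cE$, the only member of $|K_X+C|$.
Therefore it descends to $Y$, and it preserves $C_Y$ by \eqref{Rigid}.

{\it The fixed points.}
Let $\omega$ be a rational $2$-form on $Y$ with divisor $-C_Y$, and write $\iota^*\omega=\epsilon\omega$ with $\epsilon=\pm1$.
Let $u$ be the number of isolated fixed points on $Y$, and $R$ the sum of the fixed curves.
For $j=0,1,2$, Riemann--Roch and \eqref{Rigid} show that $H^0(Y,-jK_Y)$ is spanned by $\omega^{-j}$ and that the higher cohomology vanishes.

We apply the holomorphic Lefschetz formula \cite{AS} to $-jK_Y$.
An isolated fixed point contributes $1/4$.
A fixed curve $R'$ contributes $(-1)^j$ times
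\[
\frac{-jK_Y.R'}2+\frac{1-g(R')}2+\frac{R'^2}4=-\frac{2j+1}4K_Y.R'.
\]
Hence
\[
4\epsilon^j=u-(-1)^j(2j+1)K_Y.R\qquad(j=0,1,2).
\]
The cases $j=0,2$ give $K_Y.R=0$ and $u=4$.
The case $j=1$ then gives $\epsilon=1$.

{\it The remaining base points.}
Let $F=f^{-1}(c)$ be general, and let $\eta$ be the residue of $\omega/(f-c)$ along $F$.
This is an $\iota$-invariant rational $1$-form with divisor $(\cE-C)|_F$.
So it is the pull-back of a form $\eta_0$ on $F/\iota=\PP^1$.
A pole of order $a$ of $\eta_0$ contributes $2a-1$ to the degree of the polar divisor of $\eta$ if it is a branch point, and $2a$ otherwise.
That degree is at most $t\leq2$, while $\eta_0$ has at least two poles counted with multiplicity.
Therefore $t=2$, and $\eta_0$ has exactly two poles, both simple and at branch points, and no zeros.

It follows that $C|_F$ is the sum of two distinct Weierstrass points, and $\cE|_F$ is the sum of the other $2g$.
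So the horizontal components of $C$ and of $\cE$ are fixed pointwise by $\iota$.
Each has multiplicity one, and none is common to $C$ and $\cE$.

If one of $p_{10},\ldots,p_r$ were infinitely near to another, then $\cE$ would contain a $(-1)$-curve with multiplicity at least two.
This is impossible, since every $(-1)$-curve is horizontal.
So these are distinct points of $Y$.
As $\iota$ fixes their exceptional curves pointwise, they are isolated fixed points, and $r-9\leq u=4$.
By \eqref{Basic}, $\mu=(m_{10},\ldots,m_r)$ is a partition of $2g$.
Lemma~\ref{Parity} now applies, with $R_0$ a horizontal component of $C$.
\end{proof}

We deduce Theorem~\ref{MainHyp}~(2) and (3), apart from existence.
The degree of $T(2g)$ is $3g^2+1$ for even $g$ and $3g^2+3$ for odd $g$.
This exceeds $2g^2+2g+5$ when $g\geq3$.
Any other partition has $Q\leq(2g-1)^2+1$, so the degree of $T(\mu)$ is at most $3Q/4+3<3g^2+1$.
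Thus Theorem~\ref{HypClass} settles $g\geq3$.

Let $g=2$.
Case (b) gives $\delta(f)\leq6$, and $t=1$ gives $d\leq9$.
Otherwise $t=k=2$, so $M=\ell-e_1$ by \eqref{tBound}.
Then $d=3Q/4+1\leq13$, with equality only for $T(4)$.
This proves (3) and shows that (2) is vacuous for $g=2$.
\hfill$\square$

\section{Extremal pencils}\label{SecEx}
The remaining assertions of Theorems~\ref{MainHyp} and \ref{MainAll} rest on the following.

\begin{theorem}\label{Exist}
Let $g\geq2$.
Each $T(\mu)$ is the type of a hyperelliptic fibred rational surface of genus $g$.
Each $U(g,k)$ with $0\leq k\leq2g-4$ is the type of a fibred rational surface of genus $g$.
\end{theorem}

All the examples come from one double cover.
On an elliptic curve choose two line bundles of degree two and four points $w_1,\ldots,w_4$, so that the six classes are linearly independent over $\ZZ$ in the Picard group.
A very general choice will do.
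The line bundles embed the curve in $\PP^1\times\PP^1$ with bidegree $(2,2)$.
Let $h_1,h_2$ be the classes of the two rulings.

Blow up each $w_i$, and then the point over $w_i$ on the strict transform of the curve.
Call the resulting surface $W$, and the total exceptional curves $a_i$ and $a_i'$.
The strict transform $B$ of the elliptic curve and the four $(-2)$-curves $N_i=a_i-a_i'$ are pairwise disjoint, and
\[
B\sim2h_1+2h_2-\sum(a_i+a_i')\sim-K_W,\qquad B^2=0.
\]
By our choice, the kernel of $\mathrm{Pic}(W)\to\mathrm{Pic}(B)$ is $\bigoplus\ZZ N_i$.
An irreducible curve $D\sim\sum c_iN_i$ other than the $N_i$ would have $-2c_i=D.N_i\geq0$ for all $i$, which is absurd.
So $B$ and the $N_i$ are the only irreducible curves orthogonal to $B$.
By adjunction, every irreducible curve of negative self-intersection other than the $N_i$ is a $(-1)$-curve.

Given integers $\mu_1,\ldots,\mu_4\geq0$, write $\mu_i=2c_i+\varepsilon_i$ with $\varepsilon_i\in\{0,1\}$, and put $\kappa=\sum c_i(c_i+\varepsilon_i)$.
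If a class $P_0$ satisfies $P_0.N_i=\varepsilon_i$ for all $i$, then $P_0-\sum c_iN_i$ has degree $\mu_i$ on $N_i$ and self-intersection $P_0^2-2\kappa$.

\begin{lemma}\label{Ruling}
If $\sum\mu_i$ is even, then $W$ has a ruling whose fibre $P$ satisfies $P.N_i=\mu_i$ for all $i$.
\end{lemma}
\begin{proof}
Choose $P_0$ from the following table.
When all $\mu_i$ are odd, $\kappa$ is even.
\[
\begin{array}{c|c|c}
\text{odd entries}&\kappa\text{ even}&\kappa\text{ odd}\\ \hline
\text{none}&h_1\ \text{ or }\ h_2&a_1+a_1'\ \text{ or }\ a_2+a_2'\\
\mu_i,\ \mu_j&h_1+h_2-a_i-a_j&a_i'+a_j'\\
\text{all}&2h_1+h_2-\sum a_i&
\end{array}
\]
In each case $P_0.B=2$, $P_0.N_i=\varepsilon_i$ for all $i$, and $P_0^2\equiv2\kappa\bmod4$.
Then
\[
P=P_0-\sum c_iN_i+\frac{2\kappa-P_0^2}4B
\]
satisfies $P^2=0$, $P.B=2$ and $P.N_i=\mu_i$.
We may assume that $P-B$ is not divisible by two.
This is automatic if some $\mu_i$ is odd.
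Otherwise the two choices in the table differ by a class not divisible by two, so one of them works.

By Riemann--Roch, $h^0(P)\geq2$.
Suppose that $P.D<0$ for an irreducible curve $D$.
Then $D^2<0$ and $D\neq N_i$, so $D$ is a $(-1)$-curve.
We have $(P-2D).B=0$ and $(P-2D)^2=-4P.D-4\geq0$.
By the Hodge index theorem $P-2D$ is a multiple of $B$, and $P^2=0$ gives $P=2D+B$.
This contradicts our choice, so $P$ is nef.

The moving part of $|P|$ is then orthogonal to $P$, hence proportional to $P$.
So it is composed with a base-point-free pencil whose general member $\Phi$ is a positive multiple of $P$.
As $\Phi^2=0$ and $K_W.\Phi<0$, adjunction shows that $\Phi$ is rational and $K_W.\Phi=-2$.
Therefore $\Phi\sim P$.
\end{proof}

\begin{lemma}\label{DuVal}
If $\sum\mu_i$ is odd, then $W$ contains a $(-1)$-curve $D_0$ with $D_0.N_i=\mu_i$ for all $i$.
For $\gamma\geq1$, the system $|D_0+\gamma B|$ has dimension $\gamma$ and a single base point, which lies on $B$.
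Its general member is smooth and irreducible.
\end{lemma}
\begin{proof}
Let $P_0=a_i'$ if $\mu_i$ is the only odd entry, and $P_0=h_1+h_2-a_i-a_j-a_l$ if $\mu_i,\mu_j,\mu_l$ are odd.
The class $D_0=P_0-\sum c_iN_i+\kappa B$ has $D_0^2=-1$, $D_0.B=1$ and $D_0.N_i=\mu_i$.
It is effective by Riemann--Roch.
Write a member as $D'+Z$, where $D'$ is irreducible with $D'.B=1$ and $Z$ is supported on $B\cup\bigcup N_i$.
Then
\[
-1=D_0^2=D'^2+D'.Z+D_0.Z.
\]
Here $D'^2\geq-1$ by adjunction, and the last two terms are non-negative.
So both vanish.
Hence $Z$ does not contain $B$, and $Z^2=0$.
Thus $Z=0$ and $D_0$ is a $(-1)$-curve.

Put $D_\gamma=D_0+\gamma B$.
In the sequence
\[
0\to\cO_W(D_{\gamma-1})\to\cO_W(D_\gamma)\to\cO_B(D_\gamma)\to0
\]
the last sheaf has degree one.
Starting from $h^1(D_0)=0$, induction gives $h^1(D_\gamma)=0$ and $h^0(D_\gamma)=\gamma+1$.
It also shows that $|D_\gamma|$ has exactly one base point on $B$.

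Since $h^0(D_1)=2>h^0(B)$ and $D_1.D_0=0$, the system $|D_1|$ has no base point on $D_0$.
So the base locus of $|D_1|$, and hence that of $|D_\gamma|$, lies in $B$.
A general member is smooth at the base point because $D_\gamma.B=1$, and elsewhere by Bertini's theorem.
It is nef with $D_\gamma^2=2\gamma-1>0$, so it is connected.
\end{proof}

Since $B+\sum N_i\sim2(h_1+h_2-\sum a_i')$, there is a smooth double cover $\pi:\widetilde Y\to W$ branched along $B+\sum N_i$.
It is rational, because $|h_1|$ pulls back to a pencil of rational curves.
Write $\pi^*B=2C$ and $\pi^*N_i=2\widetilde N_i$.
The $\widetilde N_i$ are disjoint $(-1)$-curves, and $K_{\widetilde Y}\sim-C+\sum\widetilde N_i$.

Let $Y$ be obtained by contracting the $\widetilde N_i$.
Then $C\in|-K_Y|$ is a smooth elliptic curve with $C^2=0$, and $\rho(Y)=10$.
The covering involution acts on $Y$, and its fixed locus consists of $C$ and the four contracted points.
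As $-K_Y$ is nef, case (b) of Lemma~\ref{Model} cannot occur on $Y$.
Hence {\it every nef divisor on $Y$ is standard for some birational morphism $Y\to\PP^2$}.

\begin{example}\label{ExT}
Let $\mu$ be a partition of $2g$ into at most four parts, completed by zeros, and take $P$ as in Lemma~\ref{Ruling}.
A general $P$ meets the branch curve transversally in $2g+2$ points.
So $F=\pi^*P$ is a smooth hyperelliptic curve of genus $g$, with $F.C=2$ and $F.\widetilde N_i=\mu_i$.
Contracting the $\widetilde N_i$ with $\mu_i=0$, we get a fibration $f:X\to\PP^1$.
The image $L$ of $F$ on $Y$ is nef, and we choose $Y\to\PP^2$ so that $L$ is standard.
Lemma~\ref{Parity} applies with $R=R_0=C_Y=C$.
Thus the plane model has type $T(\mu)$.

We have $Q\geq\mu_1^2\geq4\mu_1-4$, and equality throughout would force $g=1$.
So $q\geq\lceil Q/4\rceil\geq\mu_1$ in \eqref{Tmu}.
Hence the first three multiplicities displayed there are the largest, and $T(\mu)$ is standard.
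By Lemma~\ref{Jung}, $f$ is relatively minimal.
\end{example}

\begin{example}\label{ExU}
Let $0\leq k\leq2g-4$ and $s=2g-2-k\geq2$.
Write
\[
s=4\gamma-2+\mu_2+\mu_3+\mu_4,\qquad\gamma\geq1,\quad\mu_2,\mu_3,\mu_4\in\{0,1\},
\]
and put $\mu_1=k+1$.
Then $\sum\mu_i$ is odd, so Lemma~\ref{DuVal} applies.
Take a general pencil in $|D_0+\gamma B|$.
It has no base point on the $N_i$, and its general member $D$ is transversal to the branch curve.
So $\pi^*D$ is smooth and irreducible, and
\[
(\pi^*D)^2=4\gamma-2,\qquad\pi^*D.C=1,\qquad\pi^*D.\widetilde N_i=\mu_i.
\]
Let $S$ be obtained by contracting $\widetilde N_2$, $\widetilde N_3$ and $\widetilde N_4$.
The image $G$ of $\pi^*D$ is still smooth, with $G^2=s$ and $K_S.G=\mu_1-1=k$.
Hence it has genus $g$.
Blowing up the $s$ simple base points of the pencil on $S$ gives a fibration $f:X\to\PP^1$.

The image $L$ of $G$ on $Y$ is nef, with $L.C=1$ and $L^2=s+(k+1)^2$.
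Choose $Y\to\PP^2$ so that $L$ is standard.
As in \eqref{Smallt}, $L$ has coordinates $(3q;q^8,q-1)$, and $L^2=2q-1$ gives $q=g+k(k+1)/2$.
So the plane model has type $U(g,k)$.
This is standard, since $q-1\geq k+1$, and $f$ is relatively minimal by Lemma~\ref{Jung}.
\end{example}

The two examples prove Theorem~\ref{Exist}, and with it Theorem~\ref{MainHyp}.

For Theorem~\ref{MainAll} it remains to compute $s(f)$.
A fibration of type $T(2g)$ has $\rho(X)=11$.
It therefore has $s(f)=0$, because $\rho(S)\geq11$ for every $S$ as in \eqref{SG}.
So the bound in (1) is attained for odd $g$.
In Example~\ref{ExU} we have $s(f)\geq2g-2-k$ and $\delta(f)=3g+3k(k+1)/2$.
The inequality in (2) then forces $\max\{2g-2-s(f),0\}=k$, so that bound is attained.
The case $k=2g-4$ gives the degree $6g^2-18g+18$ in (3).
Finally, for $g=3$ the bound in (2) is at most $27$, so the maximum is the value $30$ from (1).
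\hfill$\square$

\end{document}
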